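\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\Pro}{\mathbf{P}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\aeff}{a^{\rm eff}}
\newcommand{\av}{{\rm av}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Fluctuations in a randomly evolving periodic medium]{Fluctuations of solutions to parabolic equations with a randomly evolving periodic microstructure: all dimensions and all scalings}
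\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study divergence form parabolic equations in $\R^d$ whose coefficients are $\eps$-periodic in space and oscillate randomly in time on the scale $\eps^\al$. For every $d\ge1$ and every $\al>0$ we prove that the fluctuations of the solution have order $\eps^{\al/2}$ and converge, after normalization, to the solution of an SPDE. The coefficients are only bounded and measurable, the initial condition is only square integrable, and the mixing coefficient is only integrable.

For smooth coefficients driven by a diffusion process we also expand the deterministic part of the solution. This extends to all dimensions the one-dimensional asymptotic decomposition of Kleptsyna, Piatnitski and Popier.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour, as $\eps\to0$, of the solution of
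\begin{equation}\label{eq:main}
\partial_tu^\eps=\dv\Big[a\Big(\frac x\eps,\frac t{\eps^\al}\Big)\nabla u^\eps\Big]\quad\text{in }\R^d\times(0,T],\qquad u^\eps(x,0)=\imath(x).
\end{equation}
The matrix $a(z,s)$ is uniformly elliptic, periodic in $z$ and stationary in $s$, and $\al>0$. By \cite{ZKO,KP}, $u^\eps$ converges to the solution of a deterministic problem
\begin{equation}\label{eq:hom}
\partial_tu^0=\dv(\aeff\nabla u^0),\qquad u^0(x,0)=\imath(x),
\end{equation}
where the constant matrix $\aeff$ depends on whether $\al<2$, $\al=2$ or $\al>2$.

The random part of the error has been studied by Kleptsyna, Piatnitski and Popier. In \cite{KPP15} they treat $\al=2$, for smooth initial data and, in the non-Markov case, an integrable maximal correlation coefficient; a nonlocal analogue is given in \cite{KPP26}. The work closest to ours is \cite{KPP20}. There $\al\ne2$ and $a(z,s)=\mathrm a(z,\xi_s)$, with $\mathrm a$ smooth and $\xi$ a diffusion process. Finitely many deterministic terms are subtracted from $u^\eps$, and the remainder, divided by $\eps^{\al/2}$, is shown to converge weakly to the solution of an SPDE. For $\al\ge1$ the proof goes through the antiderivative of the remainder and requires $d=1$. The paper \cite{KPP24} reaches $\al=1$ in higher dimension. It also covers $\al<2$ when the coefficients are smooth in time and the square root of their strong mixing coefficient is integrable. This leaves open, when $d\ge2$, the whole range $\al>2$ and, for coefficients driven by a diffusion, the range $1<\al<2$.

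Convergence rates for coefficients periodic in both variables were obtained for all $\al$ by Geng and Shen \cite{GS}. For media that decorrelate in both space and time, see \cite{GX}.

We settle the remaining ranges, and we show that the fluctuation result needs neither a Markov structure nor any smoothness. Theorem~\ref{thm:A} states that
\[
\eps^{-\al/2}\big(u^\eps-\mE u^\eps\big)\longrightarrow W_t:\nabla^2u^0\quad\text{in law},
\]
where $W$ is a matrix-valued Brownian motion with an explicit covariance. Theorems~\ref{thm:B} and~\ref{thm:C} identify the deterministic terms under smoothness assumptions. In particular, the convergence in the decomposition of \cite{KPP20} is strong for $\al<2$. For $\al>2$ it becomes strong once one random corrector is subtracted, and in general not before.

Let us explain where the difficulty lies. The Fourier mode $k$ of $u^\eps$ decays at the random rate $k\cdot Xk$, where $X$ is the mean flux in a periodicity cell. A cell forgets its past in time $\eps^2$. If $\al\le2$, this is no longer than the correlation time $\eps^\al$ of the medium, and the classical central limit theorem applies. If $\al>2$, the memory of $X$ is much longer than $\eps^\al$, and one has to explain why it does not enlarge the fluctuations. We regard the evolution operator as a product of weakly dependent random operators. When a time interval is cut in two, the fluctuation is the sum of the fluctuations of the two halves plus a term bilinear in them. An induction on scales, based on energy estimates alone, shows that the bilinear terms are negligible.

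Several ideas come from earlier work. Correctors depending on the ratio of the two time scales are taken from \cite{GS}, and Bloch waves from \cite{BLP,OZ}. Exploiting a quadratic defect of additivity is modelled on the elliptic theory of Armstrong, Kuusi and Mourrat \cite{AKM}, and the approximation of the fluctuations by a single functional of the medium is in the spirit of \cite{DGO}. We also use Widman's hole filling \cite{Wid} and, like Delmotte and Deuschel \cite{DD}, we derive averaged gradient bounds from stationarity in time.

\subsection{Organization of the paper}
Section~\ref{s:setup} contains the assumptions, the results and the auxiliary problems. In Section~\ref{s:exp} we expand the solution in Bloch variables, which suffices for $\al\le2$. Section~\ref{s:conc} gives a concentration estimate for the evolution operator, and Section~\ref{s:lim} uses it to pass to the limit for $\al>2$. The deterministic terms and the initial layer are treated in Section~\ref{s:det}. Thus
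\begin{itemize}
\item Theorem~\ref{thm:A} follows from Lemma~\ref{l:exp} if $\al\le2$, and from Propositions~\ref{p:conc}, \ref{p:dyadic} and~\ref{p:ident} if $\al>2$;
\item Theorems~\ref{thm:B} and~\ref{thm:C} are deduced from it in Section~\ref{s:det}.
\end{itemize}

\section{Problem setup and main results}\label{s:setup}

Throughout the paper
\[
\tau=\eps^\al,\qquad \mu=\tau/\eps^2,\qquad\delta=|\al-2|,\qquad Q_T=\R^d\times(0,T).
\]
We write $\langle\cdot\rangle$ for the mean over the torus $\bT^d$, and $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and the norm of $H=L^2(\bT^d;\mathbb C)$ or of its vector-valued version. For a random $Y$ we put $\wt Y=Y-\mE Y$ and $\|Y\|_p=(\mE\|Y\|^p)^{1/p}$. The positive constants $C$ and $c$ may change from line to line and do not depend on $\eps$, which is taken small.

\subsection{Assumptions}
Let $\mathcal T_s$ be a measurable measure preserving flow on a standard probability space $(\Omega,\cF,\Pro)$. Let $\cF_I$ be the $\sigma$-algebra generated by $a(\cdot,s)$, $s\in I$; we may assume that $\cF=\cF_\R$. Compare the joint law of the past and the future with the product of their laws, on $\cF_{\le0}\otimes\cF_{\ge r}$. The largest discrepancy on rectangles is the strong mixing coefficient $\gamma(r)$. The largest discrepancy on all measurable sets is the coefficient of absolute regularity $\beta(r)\ge\gamma(r)$. Both are set equal to $1$ for $r\le0$. For a bounded Hilbert space valued function $\Phi$ of the past and the future,
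\begin{equation}\label{eq:beta}
\|\mE\Phi-\mE^{\otimes}\Phi\|\le2\beta(r)\sup\|\Phi\|,
\end{equation}
where $\mE^\otimes$ refers to the product law.

Condition {\bf (A)} consists of the following hypotheses.
\begin{enumerate}
\item $\imath\in L^2(\R^d)$.
\item $a(z,s)=\mathtt a(z,\mathcal T_s\,\cdot)$, where $\mathtt a$ is a measurable function on $\bT^d\times\Omega$ whose values are real, not necessarily symmetric, matrices.
\item $|a|\le\lambda$ and $a\zeta\cdot\zeta\ge\lambda^{-1}|\zeta|^2$ for all $\zeta\in\R^d$.
\item $\int_0^\infty\gamma(r)\,dr<\infty$ if $\al\le2$, and $\int_0^\infty\beta(r)\,dr<\infty$ if $\al>2$.
\end{enumerate}
Two stronger conditions serve only to describe the deterministic terms.
\begin{itemize}
\item[\bf (S)] $\imath$ is a Schwartz function, and $\|a(\cdot,s)\|_{C^N(\bT^d)}\le C_N$ for all $N$, with deterministic constants.
\item[\bf (D)] $a(z,s)=\mathrm a(z,\xi_s)$, where $\xi$ is a stationary diffusion in $\R^n$ with generator $\cL=\frac12{\rm Tr}[\mathsf q\nabla_y^2]+\mathsf b\cdot\nabla_y$. The functions $\mathrm a,\mathsf q,\mathsf b$ are bounded with all their derivatives, and $\mathsf q$ is uniformly elliptic. For large $|y|$, $\mathsf b(y)\cdot y/|y|\le-c|y|^p$ with some $p>-1$.
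\end{itemize}
Condition {\bf (D)} is the setting of \cite{KPP20}, with the drift condition written as in \cite{KPP15,PV}. It implies that $\xi_0$ has all moments and that $\beta(r)=O(r^{-N})$ for every $N$, see \cite{PV}. So it implies hypothesis (4).

Let $\bar a=\mE a$, so that $\wt a=a-\bar a$. The correctors are the periodic vector functions with zero mean in $z$ that solve
\begin{equation}\label{eq:cell}
\begin{gathered}
\mu^{-1}\partial_s\chi_\mu=\dv\big(a(\Id+\nabla\chi_\mu)\big),\qquad\chi_\mu\text{ stationary in }s,\\
\dv\big(a(\Id+\nabla\chi_\infty)\big)=0,\qquad\dv\big(\bar a(\Id+\nabla\chi_0)\big)=0 .
\end{gathered}
\end{equation}
The analogue of $\chi_0$ for $\bar a^T$ is denoted by $\chi_0^*$. For $0\le\mu\le\infty$ put
\[
X_\mu(s)=\langle a(\Id+\nabla\chi_\mu)\rangle,\qquad a_\mu=\mE X_\mu .
\]
Then $\aeff$ equals $a_\infty$, $a_1$ or $a_0$ according as $\al<2$, $\al=2$ or $\al>2$. We denote by $u^{0,\mu}$ the solution of \eqref{eq:hom} with $a_\mu$ in place of $\aeff$.

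\subsection{Main results}
The noise in the limit is generated by the centered stationary process
\begin{equation}\label{eq:Xi}
\Xi(s)=\begin{cases}\wt X_\infty(s),&\al<2,\\ \wt X_1(s),&\al=2,\\ \big\langle(\Id+\nabla\chi_0^*)^T\,\wt a(\cdot,s)\,(\Id+\nabla\chi_0)\big\rangle,&\al>2.\end{cases}
\end{equation}
Put $W^\eps_t=\tau^{-1/2}\int_0^t\Xi(r/\tau)\,dr$, and let $W$ be a matrix-valued Brownian motion with covariance $\Lambda=\lim_{\eps\to0}\mE[W_1^\eps\otimes W_1^\eps]$. By It\^o's formula, $q^0=W_t:\nabla^2u^0$ is the solution of
\begin{equation}\label{eq:spde}
dq^0=\dv(\aeff\nabla q^0)\,dt+\nabla^2u^0:dW_t,\qquad q^0(x,0)=0 .
\end{equation}

\begin{theorem}\label{thm:A}
Let $d\ge1$ and $\al>0$, let Condition {\bf (A)} hold, and put $q^\eps=\eps^{-\al/2}(u^\eps-\mE u^\eps)$. For every $\sigma>0$, in the space $V=L^2(0,T;H^{-\sigma}(\R^d))$,
\begin{equation}\label{eq:A}
\mE\|q^\eps\|_V^2\le C\|\imath\|^2_{L^2},\qquad\mE\|q^\eps-W^\eps:\nabla^2u^0\|^2_V\to0,
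\end{equation}
and $q^\eps$ converges in law in $V$ to $q^0$. Moreover:
\begin{enumerate}
\item[(i)] If $\al<2$, one may take $\sigma=0$ and replace $\mE u^\eps$ by $u^{0,\mu}$.
\item[(ii)] If $\al=2$, or if $\al>2$ and $\imath\in H^{\sigma'}(\R^d)$ for some $\sigma'>0$, then $\int_{Q_T}q^\eps\phi$ converges in law to $\int_{Q_T}q^0\phi$ for every $\phi\in L^2(Q_T)$.
\end{enumerate}
\end{theorem}

Convergence in law in $L^2_w$ will mean convergence in law of the scalar product with each element of $L^2$, together with boundedness in probability of the norms. Let $u^{\eps,\av}$ be the solution of the deterministic problem obtained from \eqref{eq:main} by replacing $a$ with $\bar a$.

\begin{theorem}\label{thm:B}
Let $d\ge1$ and $\al>2$, and assume {\bf (A)} and {\bf (S)}. Then
\[
\eps^{-\al/2}\Big\{u^\eps-u^{\eps,\av}-(u^{0,\mu}-u^0)-\eps(\chi_\mu-\chi_0)\Big(\frac x\eps,\frac t{\eps^\al}\Big)\cdot\nabla u^0\Big\}
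\]
converges in law to $q^0$ in the strong topology of $L^2(Q_T)$. If the last term in the braces is omitted, the convergence holds in $L^2_w(Q_T)$.
\end{theorem}

As in \cite{KPP20}, let $J_0=\lfloor\al/(2\delta)\rfloor+1$ and $J_1=\lfloor\al/2\rfloor$. The deterministic functions $u^j$, $v^j$ and $\chi^l$ below do not depend on $\eps$; they are defined in Section~\ref{ss:aux}.

\begin{theorem}\label{thm:C}
Let $d\ge1$ and $\al\ne2$, and assume {\bf (A)}, {\bf (S)} and {\bf (D)}. Then
\[
\eps^{-\al/2}\Big\{u^\eps-u^0-\sum_{j=1}^{J_0}\eps^{j\delta}u^j-\sum_{j=1}^{J_1}\eps^j\Big[v^j+\sum_{l=1}^j\chi^{l-1}\Big(\frac x\eps\Big):\nabla^lv^{j-l}\Big]\Big\}
\]
converges in law to $q^0$
\begin{itemize}
\item in the strong topology of $L^2(Q_T)$ if $\al<2$ (here $\imath\in L^2$ suffices);
\item in $L^2_w(Q_T)$ if $2<\al\le4$;
\item in $L^2_w(\R^d\times(t_0,T))$, for every $t_0>0$, if $\al>4$.
\end{itemize}
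\end{theorem}

\begin{remark}[Comparison with \cite{KPP20}]
For $d=1$ our statement departs from the arXiv version of \cite{KPP20} in two points.

The first is the covariance for $\al>2$. The constant printed there vanishes when $a$ does not depend on $z$. In that case, however,
\begin{equation}\label{eq:explicit}
\hat u^\eps(k,t)=\hat\imath(k)\exp\Big(-k^2\int_0^ta(r/\tau)\,dr\Big),
\end{equation}
so the limit is driven by $\wt a$. The term $\langle\wt a(\Id+\nabla\chi_0)\rangle$ in \eqref{eq:Xi} accounts for this.

The second is the restriction $t>t_0$. Unless $\chi_0=0$ or $\imath=0$, the solution has an initial layer whose norm in $L^2(Q_T)$ is of order $\eps^2$, see Section~\ref{ss:layer}. For $\al>4$ it has to be cut off, or subtracted as in Theorem~\ref{thm:B}.
\end{remark}

\begin{remark}[Sharpness of the mixing rate]
Hypothesis (4) cannot be replaced by $\beta(r)=O(1/r)$, for any $\al$. Attach to the points of a unit Poisson process intervals with independent lengths $L$, where $\Pro(L>r)=\min(1,r^{-2})$. Let $d=1$, and let $a(s)$ equal $1$ on the union of these intervals and $2$ elsewhere. For $r\ge1$ the number of intervals containing $[0,r]$ is Poisson with mean $1/r$. Hence $\beta(r)\le2/r$ and ${\rm Cov}(a(0),a(r))=e^{-4}(e^{1/r}-1)$. By \eqref{eq:explicit}, $\mE\|q^\eps\|_V^2\ge c\log(1/\eps)$ for $\imath\neq0$, and \eqref{eq:A} fails.
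\end{remark}

\begin{remark}[What is not proved]
Two questions remain for $\al>2$. We do not know whether $\beta$ can be replaced by $\gamma$ in hypothesis (4). We also do not prove that $q^\eps$ is bounded in $L^2(Q_T)$ without {\bf (S)}. On the other hand, \eqref{eq:A} is in general false for $\sigma=0$, see Remark~\ref{r:strong}.
\end{remark}

\subsection{Auxiliary problems}\label{ss:aux}

\subsubsection*{The corrector $\chi_\mu$ and the process $W^\eps$}
The energy and Poincar\'e inequalities show that two solutions of the first equation in \eqref{eq:cell} with zero mean approach each other at the rate $e^{-c\mu s}$. Thus $\chi_\mu$ is the limit of the solutions started from zero in the remote past. It is adapted, and uniformly in $\mu$ and in the realization
\begin{equation}\label{eq:chi}
\|\chi_\mu(s)\|^2+\mu\int_s^{s+1/\mu}\|\nabla\chi_\mu\|^2\le C .
\end{equation}
Stationarity gives $\mE\langle a(e+\nabla\chi_\mu e)\cdot\nabla\chi_\mu e\rangle=0$ for $e\in\R^d$. In particular $a_\mu e\cdot e\ge\lambda^{-1}|e|^2$.

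\begin{lemma}\label{l:chi}
In $L^2(\Omega;H^1(\bT^d))$, $\chi_\mu\to\chi_\infty$ as $\mu\to\infty$, and $\chi_\mu\to\chi_0$ as $\mu\to0$.
\end{lemma}
\begin{proof}
The family is bounded by \eqref{eq:chi}; let $\chi$ be a weak limit point. For stationary test functions $\phi$ differentiable in $s$,
\[
\mE\langle(\chi_\mu\cdot e)\,\partial_s\phi\rangle=\mu\,\mE\langle a(e+\nabla\chi_\mu e)\cdot\nabla\phi\rangle .
\]
As $\mu\to\infty$ this gives $\chi=\chi_\infty$. As $\mu\to0$ it shows that $\chi$ is invariant under the flow, hence deterministic, and deterministic test functions give $\chi=\chi_0$. In both cases $\chi$ satisfies the same energy identity as $\chi_\mu$. So the energies converge, and the convergence is strong.
\end{proof}

\begin{lemma}\label{l:cov}
Let $Y_n$ be a stationary sequence with $|Y_n|\le M$. Assume that, for all $j\ge0$, $Y_n$ lies within $Me^{-cj}$ of an $\cF_{[n-j,n+1]}$-measurable variable $Y_n^j$. Then $\mE|\sum_{n<N}\wt Y_n|^2\le CM^2N$. Along a family of such sequences with $M,c$ fixed and $\|Y_0\|_2\to0$, the left-hand side divided by $N$ tends to zero uniformly in $N$.
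\end{lemma}
\begin{proof}
Replacing $Y_n$ by $Y_n^j$ with $j=\lfloor n/2\rfloor$, we get
\[
|{\rm Cov}(Y_0,Y_n)|\le\min\big\{\|Y_0\|_2^2,\ CM^2\big(\gamma(n/2-1)+e^{-cn/2}\big)\big\}.
\]
Sum over $n$ and use dominated convergence.
\end{proof}

\begin{lemma}\label{l:W}
We have $\mE|W^\eps_t|^2\le Ct$, and for each $t$ the variables $|W_t^\eps|^2$ are uniformly integrable. Moreover, $W^\eps:\nabla^2u^0$ converges in law to $q^0$ in $L^2(Q_T)$.
\end{lemma}
\begin{proof}
For a bounded stationary sequence with summable strong mixing coefficients, the variances of the normalized sums converge and the invariance principle holds \cite{DMR}. If $\al\ne2$, this applies to $Y_n=\int_n^{n+1}\Xi$. If $\al=2$, it applies to the variables $Y_n^j$ obtained by starting the corrector from zero at time $n-j$, and Lemma~\ref{l:cov} shows that the error is uniformly small for large $j$. In all cases $W^\eps$ converges in law in $L^2(0,T)$, and $W_t^\eps$ converges in law together with its second moments. This gives the first two claims, and the last one when $\hat\imath$ has compact support. For general $\imath$ we approximate, using
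\[
\mE\|W^\eps:\nabla^2u^0\|^2_{L^2(Q_T)}\le C\int_{\R^d}|\hat\imath(k)|^2\int_0^\infty t|k|^4e^{-c|k|^2t}\,dt\,dk\le C\|\imath\|^2_{L^2}
\]
and the same bound for $q^0$.
\end{proof}

\subsubsection*{The terms of Theorem~\ref{thm:C}}
Assume {\bf (D)}. We define vector functions $\phi^j(z,y)$ with zero mean in $z$. For $\al<2$ they solve
\[
\dv\big(\mathrm a^T(\Id+\nabla\phi^0)\big)=0,\qquad\dv(\mathrm a^T\nabla\phi^j)=-\cL\phi^{j-1}\quad(j\ge1),
\]
and they are bounded with all their derivatives. For $\al>2$ we take $\phi^0=\chi_0^*$ and
\[
\cL\phi^1=-\dv\big(\mathrm a^T(\Id+\nabla\phi^0)\big),\qquad\cL\phi^{j+1}=-\dv(\mathrm a^T\nabla\phi^j)\quad(j\ge1).
\]
The function of $z$ that can be added to $\phi^j$ is fixed by the elliptic equation $\dv\mE[\mathrm a^T\nabla\phi^j]=0$, which centers the next right-hand side. By \cite{PV}, for a centered $F$ of polynomial growth the equation $\cL\phi=F$ has a centered solution in $W^{2,p}_{\rm loc}$ for all $p<\infty$, and $\phi$, $\nabla_y\phi$ grow polynomially with bounds linear in that of $F$. Hence the $\phi^j$ exist, are smooth in $z$, and grow at most polynomially in $y$.

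In both cases put $a^{j,\rm eff}=\mE\langle(\nabla\phi^j)^T\mathrm a\rangle$ and, for $j\ge1$,
\begin{equation}\label{eq:uj}
\partial_tu^j=\dv(\aeff\nabla u^j)+\sum_{l=1}^j\dv(a^{l,\rm eff}\nabla u^{j-l}),\qquad u^j(x,0)=0 .
\end{equation}

The functions $v^j$ and $\chi^l$ occur only for $\al>2$ and are the classical ones for the periodic matrix $\bar a$ (cf.\ \cite{BLP,OZ}). On the torus, $0$ is a simple isolated eigenvalue of $-\dv\bar a\nabla$. So for small $\eta$ the operator $-(\nabla+i\eta)\cdot\bar a(\nabla+i\eta)$ has a simple eigenvalue $\mathsf e(\eta)=\eta\cdot\aeff\eta+O(|\eta|^3)$ with an eigenfunction $\Phi_\eta$, $\langle\Phi_\eta\rangle=1$. The corresponding spectral projection of the constant $1$ is $\mathsf n(\eta)\Phi_\eta$. All these objects are analytic in $\eta$. We define the tensors $\chi^l$ and the functions $v^j$ by the Taylor expansions
\begin{equation}\label{eq:vj}
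\Phi_\eta=1+\sum_{l\ge1}\chi^{l-1}:(i\eta)^{\otimes l},\qquad
\mathsf n(\eps k)e^{-t\mathsf e(\eps k)/\eps^2}\hat\imath(k)=\sum_{j\ge0}\eps^j\hat v^j(k,t).
\end{equation}
In particular $\chi^0=\chi_0$ and $v^0=u^0$.

\section{Expansion of the solution in Bloch variables}\label{s:exp}

\subsection{Reduction to the torus}
Let $\cB=[-\pi/\eps,\pi/\eps)^d$. For $\phi\in L^2(\R^d)$ with unitary Fourier transform $\hat\phi$, and $k\in\cB$, put
\[
\phi_k(z)=\sum_{n\in\mathbb Z^d}\hat\phi(k+2\pi n/\eps)\,e^{2\pi in\cdot z}.
\]
Then $\|\phi\|^2_{L^2}=\int_\cB\|\phi_k\|^2dk$ and $\langle\phi_k\rangle=\hat\phi(k)$.

Fix $k\in\cB\setminus\{0\}$ and let $D=\eps^{-1}\nabla_z+ik$. From now on $a$, $\chi_\mu$, $X_\mu$ and $\Xi$ are evaluated at $s=t/\tau$. The function $u=u_k^\eps$ solves
\[
\partial_tu+D^*aDu=0,\qquad u(0)=\imath_k .
\]
Let $U(t,r)$ be the evolution operator of this equation; it is a contraction of $H$. Unless stated otherwise, constants do not depend on $k$. Note that $\eps|k|\le C$.

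Let $Pf=f^\perp=f-\langle f\rangle$. Fourier series give $\|Df\|\ge|k|\|f\|$ and $\|Df^\perp\|\ge\eps^{-1}\|f^\perp\|$. The first inequality yields
\begin{equation}\label{eq:energy}
\|u(t)\|^2+\int_t^\infty\|Du\|^2\le Ce^{-c|k|^2t}\|u(0)\|^2 .
\end{equation}
The second shows that a solution with zero mean of the \emph{projected equation} $\partial_tw+PD^*aDw=P(D^*F_1+F_0)$ satisfies
\begin{equation}\label{eq:proj}
\partial_t\|w\|^2+c\|Dw\|^2+c\eps^{-2}\|w\|^2\le C\big(\|F_1\|^2+\eps^2\|F_0\|^2\big).
\end{equation}
Put $\|F\|_*^2=\sup_t\eps^{-2}\int_t^{t+\eps^2}\|F\|^2$. By \eqref{eq:proj}, the projected equation has a unique bounded solution on $\R$, and
\begin{equation}\label{eq:bdd}
\eps^{-1}\sup_t\|w\|+\|Dw\|_*\le C\big(\|F_1\|_*+\eps\|F_0\|_*\big).
\end{equation}
Let $\psi$ be the bounded solution with zero mean of $\partial_t\psi+PD^*aD(1+\psi)=0$. It is stationary and adapted. We set
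\[
\varrho(t)=\big(aD(1+\psi),ik\big),\qquad\omega=k\cdot\aeff k .
\]

\begin{lemma}\label{l:exp}
For every realization, $\|\psi\|\le C\eps|k|$, $\|\varrho\|_*\le C|k|^2$, and
\begin{gather}
\|D(1+\psi)-i(\Id+\nabla\chi_\mu)k\|_*\le C\eps|k|^2,\qquad\|\varrho-k\cdot X_\mu k\|_*\le C\eps|k|^3,\label{eq:psi}\\
\re\int_r^t\varrho\ge\lambda^{-1}|k|^2(t-r)-C\qquad(r\le t).\label{eq:re}
\end{gather}
If $u=U(\cdot,0)f$, $g=\langle u\rangle$ and $R=u-g(1+\psi)$, then
\begin{equation}\label{eq:g}
\|DR\|_{L^2(0,\infty;H)}+\eps^{-1}\big\|g-\langle f\rangle e^{-\int_0^t\varrho}\big\|_{L^2(0,\infty)}\le C\big(\|f^\perp\|+\eps|k|\|f\|\big).
\end{equation}
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{eq:bdd} with $F_1=-iak$. Let $\psi^1=i\eps k\cdot\chi_\mu$. By \eqref{eq:cell}, $\psi-\psi^1$ solves the projected equation with $F_1=-i\psi^1ak$ and $F_0=-k\cdot a(\Id+\nabla\chi_\mu)k$. Now \eqref{eq:chi} and \eqref{eq:bdd} give \eqref{eq:psi}. Testing the equation for $\psi$ with $\psi$, we find
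\[
\re\varrho=\re\big(aD(1+\psi),D(1+\psi)\big)+\tfrac12\partial_t\|\psi\|^2,
\]
which gives \eqref{eq:re}.

Next, $g'=-(aDu,ik)=-\varrho g-(aDR,ik)$, and $R$ solves the projected equation with $F_1=0$, $F_0=-g'\psi$ and $R(0)=f^\perp-\langle f\rangle\psi(0)$. Write $R=R_1+R_2$, where $R_1$ is produced by the initial value and $R_2$ by $F_0$. By \eqref{eq:energy} we have $\|g'\|_{L^2}\le C|k|\|f\|$, so \eqref{eq:proj} yields
\[
\|DR_1\|_{L^2_t}+\eps^{-1}\|DR_1\|_{L^1_t}\le C\|R(0)\|,\qquad\|DR_2\|_{L_t^2}\le C\eps^2|k|^2\|f\| .
\]
By Duhamel's formula and \eqref{eq:re}, $|g-\langle f\rangle e^{-\int\varrho}|$ is bounded by the convolution of $\|DR\|$ with $C|k|e^{-c|k|^2t}$. This kernel has $L^2$ norm $C$ and $L^1$ norm $C/|k|$. Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A} for $\al\le2$}
Here $\tau\ge\eps^2$. The variables $Y_n=\tau^{-1}\int_{n\tau}^{(n+1)\tau}\varrho$ satisfy the assumptions of Lemma~\ref{l:cov} with $M=C|k|^2$: to get $Y_n^j$, start $\psi$ from zero at time $(n-j)\tau$ and use \eqref{eq:proj}. The same is true if $\varrho$ is replaced by $\varrho-k\cdot Xk$, where $X=X_\infty$ for $\al<2$ and $X=X_1$ for $\al=2$. For fixed $k$ this difference tends to zero in $L^2(\Omega)$, by \eqref{eq:psi} and Lemma~\ref{l:chi}. Therefore $\mE\varrho\to\omega$, and $Z=\int_0^t\wt\varrho$ satisfies
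\[
\mE|Z|^2\le C\tau t|k|^4,\qquad\mE\big|\tau^{-1/2}Z-k\cdot W_t^\eps k\big|^2\to0\quad\text{for fixed }k,t .
\]
Consider
\[
E(k,t)=\tau^{-1/2}\big(e^{-\int_0^t\varrho}-e^{-t\mE\varrho}\big)+e^{-\omega t}\,k\cdot W^\eps_tk .
\]
By \eqref{eq:re}, $\mE|E|^2\le Ct|k|^4e^{-c|k|^2t}$, and the integral of this bound over $t>0$ does not depend on $k$. Also
\[
\big|e^{-\int_0^t\varrho}-e^{-t\mE\varrho}(1-Z)\big|\le C\min(|Z|,|Z|^2).
\]
Since $|Z|^2/\tau$ is uniformly integrable by Lemma~\ref{l:W}, $\mE|E|^2\to0$ for fixed $k,t$. By dominated convergence, $\hat\imath E\to0$ in $L^2(\Omega\times\cB\times(0,T))$.

Let $\Pi$ be the Fourier cutoff to $\cB$. For $f=\imath_k$, the right-hand side of \eqref{eq:g} has $L^2(\cB)$ norm at most $C\|\imath\|_{L^2}$, and this norm tends to zero. As $\eps\le\sqrt\tau$, we obtain \eqref{eq:A} for $\Pi q^\eps$ with $\sigma=0$. The other frequencies are controlled by the energy:
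\[
\|(1-\Pi)u^\eps\|^2_{L^2(Q_T)}\le\eps^2\int_\cB\int_0^T\|Du\|^2\,dt\,dk\le C\eps^2\|\imath\|^2_{L^2}.
\]
So $(1-\Pi)q^\eps$ tends to zero in $L^2(\Omega\times Q_T)$ if $\al<2$. If $\al=2$, it is bounded there and its spectrum goes to infinity; hence it tends to zero in $V$ and against each test function. Lemma~\ref{l:W} gives the convergence in law.

Finally, let $\al<2$. By \eqref{eq:psi}, $\|e^{-t\mE\varrho}-e^{-tk\cdot a_\mu k}\|_{L^2(0,\infty)}\le C\eps$, and $(1-\Pi)u^{0,\mu}$ is $O(\eps)$ in $L^2(Q_T)$. Together with $\hat\imath\,\mE E\to0$, this shows that $\mE u^\eps-u^{0,\mu}=o(\sqrt\tau)$ in $L^2(Q_T)$. \qed

\section{Concentration of the evolution operator}\label{s:conc}

In this section and the next one $\al>2$. For $I=[r_1,r_2]$ we write $U_I=U(r_2,r_1)$. The adjoint $U_I^*$ is the evolution operator for the transposed and time-reversed matrix, which again satisfies {\bf (A)}. So every statement below has a dual version, which we use freely.

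For $\ell>0$ define the invertible Fourier multiplier $m_\ell$ and the norm $|\cdot|_\ell$ by
\[
m_\ell=\min\big(1,\sqrt{\ell D^*D}\big),\qquad|f|_\ell=\|m_\ell f\| .
\]
Both increase with $\ell$, and $|f|_\ell\le\min(\|f\|,\sqrt\ell\|Df\|)$.

\subsection{Deterministic estimates}

\begin{lemma}\label{l:det}
There is $\nu\in(0,1/2)$ such that the following holds for every realization. If $I=[r_1,r_2]$ has length $\ell$ and $u=U(\cdot,r_1)f$, then
\begin{gather}
\sup_I|u|_\ell^2\le C\int_I\|Du\|^2,\qquad\sup_I\|u-f\|^2+\int_I\|Du\|^2\le C|f|_\ell^2,\label{eq:trace}\\
U_I=1+m_\ell B_Im_\ell\quad\text{with }\|B_I\|\le C,\label{eq:B}\\
|U_If|_{\ell'}\le C(\ell'/\ell)^\nu|f|_\ell\quad\text{for }\ell'\le\ell.\label{eq:hole}
\end{gather}
\end{lemma}
\begin{proof}
We have $\int_I|u|^2_\ell\le\ell\int_I\|Du\|^2$, and the derivative of $|u|_\ell^2$ is at most $2|(aDu,Dm_\ell^2u)|\le2\lambda\|Du\|^2$ in absolute value. This proves the first inequality.

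Split $f=f'+f''$, where $f'$ is the spectral part on which $\ell D^*D\le1$. Then $|f|^2_\ell=\ell\|Df'\|^2+\|f''\|^2$. The function $u-f'$ has initial value $f''$ and source $-D^*aDf'$, and its energy estimate gives the second inequality. Splitting $h$ in the same way,
\[
|((U_I-1)f,h)|\le\Big|\int_I(aDu,Dh')\Big|+\|(U_I-1)f\|\,\|h''\|\le C|f|_\ell|h|_\ell,
\]
which is \eqref{eq:B}.

Let $\mathcal E(r)=\int_{r_2-r}^{r_2}\|Du\|^2$. For $2r\le\ell$, the two parts of \eqref{eq:trace} give
\[
\mathcal E(r)\le C|u(r_2-r)|_r^2\le C\big(\mathcal E(2r)-\mathcal E(r)\big).
\]
Thus $\mathcal E(r)\le\frac C{C+1}\mathcal E(2r)$, and by iteration $\mathcal E(r)\le C(r/\ell)^{2\nu}\mathcal E(\ell)$. One more use of \eqref{eq:trace} gives \eqref{eq:hole}.
\end{proof}

For the averaged operator the exponent $\nu$ improves to $1/2$.

\begin{lemma}\label{l:mean}
Let $\bar U=\mE U_I$, where $|I|=\ell$. For $n\ge0$,
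\[
|\bar U^nf|_\ell\le C(n+1)^{-1/2}|f|_{(n+1)\ell}.
\]
\end{lemma}
\begin{proof}
The power $\bar U^j$ is the mean of an evolution operator, namely of the one whose coefficients are independent copies of $a$ on consecutive intervals of length $\ell$. So \eqref{eq:trace} and Jensen's inequality give
\begin{equation}\label{eq:sq}
\sum_{j=0}^n|\bar U^jf|_\ell^2+\max_{j\le n}\|\bar U^jf-f\|^2\le C|f|^2_{(n+1)\ell}.
\end{equation}
They also give $\|f\|^2-\|\bar Uf\|^2\ge c|f|_\ell^2$, since $\|f\|^2-\|U_If\|^2\ge c\int_I\|Du\|^2$. By \eqref{eq:B}, \eqref{eq:sq} and its dual,
\[
\big|((\bar U-1)\bar U^nf,h)\big|\le\frac C{n+1}\sum_{j=0}^n|\bar U^jf|_\ell\,|(\bar U^*)^{n-j}h|_\ell\le\frac{C\|f\|\|h\|}{n+1}.
\]
Consequently
\[
c|\bar U^nf|^2_\ell\le\|\bar U^nf\|^2-\|\bar U^{n+1}f\|^2\le C\|f\|^2/(n+1).
\]
By \eqref{eq:sq} there is $j\in[n/2,n]$ with $|\bar U^jf|_\ell^2\le C|f|^2_{(n+1)\ell}/(n+1)$. It remains to write $\bar U^nf=\bar U^jf+\bar U^j(\bar U^{n-j}f-f)$ and to apply the last display and \eqref{eq:sq} to the second term.
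\end{proof}

\subsection{Induction on scales}
For $p=2,3$ and $|I|=\ell$, put
\[
\kappa_p(\ell)=\sup_{\|f\|=1}\|\wt B_If\|_p\le C .
\]
Given $\theta\in(0,1/2]$, let $I'$ be the initial segment of $I$ of length $\theta\ell$, let $I''$ be the rest of $I$, and put $B''_I=m_\ell^{-1}(U_{I''}-1)m_\ell^{-1}$. Then
\[
B_I-B_I''=(m_\ell^{-1}U_{I''}m_{\theta\ell})\,B_{I'}\,(m_{\theta\ell}m_\ell^{-1}),
\]
so the dual of \eqref{eq:hole} gives
\begin{equation}\label{eq:gap}
\|B_I-B_I''\|\le C\theta^\nu .
\end{equation}
Let $\zeta$ be a bounded random element of $H$ determined by the coefficients before $I$. Then $B_I''$ and $\zeta$ are separated by the time $\theta\ell$. Applying \eqref{eq:beta} to $\|\wt B''_I\zeta\|^p$ and using \eqref{eq:gap} twice, we obtain
\begin{equation}\label{eq:dec}
\|\wt B_I\zeta\|_p\le\big(\kappa_p(\ell)+C\theta^\nu\big)\|\zeta\|_p+C\beta(\theta\ell/\tau)^{1/p}\|\zeta\|_\infty .
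\end{equation}

\begin{proposition}\label{p:conc}
For every $\vartheta\in(0,1)$ we have $\kappa_2(\ell)^2\le C_\vartheta(\tau/\ell)^\vartheta$. There is a bounded, nonincreasing, integrable function $\varphi\ge\beta$ on $(0,\infty)$, independent of $\eps$ and $k$, such that for $|I|=\ell$ and $\|f\|\le1$
\begin{equation}\label{eq:phi}
\|\wt B_If\|_3^3+\|\wt B_I^*f\|_3^3+\Big\|\frac1\ell\int_I\Xi\Big\|_3^3\le\varphi(\ell/\tau).
\end{equation}
\end{proposition}
\begin{proof}
Cut $[0,N\ell]$ into $N\ge2$ intervals of length $\ell$, with operators $U_j$ and $B_j$. Write $m=m_\ell$ and $M=m_{N\ell}$, and let $\|f\|=1$. Telescoping gives
\[
M^{-1}(U_N\cdots U_1-\bar U^N)M^{-1}f=\sum_{j=1}^NS_j\wt B_j\zeta_j,
\]
where $S_j=M^{-1}\bar U^{N-j}m$ and $\zeta_j=mU_{j-1}\cdots U_1M^{-1}f$. After centering, the left-hand side is $\wt B_{[0,N\ell]}f$. Hence
\begin{equation}\label{eq:tel}
\kappa_p(N\ell)\le2\sup_f\Big\|\sum_jS_j\wt B_j\zeta_j\Big\|_p .
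\end{equation}
By the dual of Lemma~\ref{l:mean}, $\|S_j\|^2\le C/(N-j+1)$. By \eqref{eq:hole}, $\|\zeta_j\|_\infty\le Cj^{-\nu}$.

\emph{Step 1: $\kappa_p(\ell)\to0$ as $\ell/\tau\to\infty$, uniformly in $\eps$ and $k$.}
Replacing each $B_j$ by $B_j''$ changes the sum in \eqref{eq:tel} by at most $C_N\theta^\nu$. After this replacement, the scalar product of the terms $i<j$ has zero mean if $B_j''$ is made independent of the past. By \eqref{eq:beta} its true mean is at most $C\beta(\theta\ell/\tau)$. Therefore
\[
\kappa_2(N\ell)^2\le C\sum_{j=1}^N\frac{j^{-2\nu}}{N-j+1}+C_N\big(\theta^{2\nu}+\beta(\theta\ell/\tau)\big).
\]
The sum is $O(N^{-2\nu}\log N)$. Choose $N$ large, then $\theta$ small, then $\ell/\tau$ large. This proves the claim for $p=2$, and $\kappa_3^3\le C\kappa_2^2$.

\emph{Step 2: a recursive inequality.}
Write $\zeta_j=\bar\zeta_j+\zeta_j'$ with $\bar\zeta_j=m\bar U^{j-1}M^{-1}f$. By Lemma~\ref{l:mean}, $\|\bar\zeta_j\|^2\le C/j$. Telescoping again,
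\[
\zeta_j'=\sum_{i<j}m\bar U^{j-1-i}m\,\wt B_i(\bar\zeta_i+\zeta'_i).
\]
Induction on $j$ gives $\|\zeta_j'\|_p\le C_N\kappa_p(\ell)$, and clearly $\|\zeta'_j\|_\infty\le C$. We estimate the terms $S_j\wt B_j\zeta'_j$ by \eqref{eq:dec}.

The terms $S_j\wt B_j\bar\zeta_j$ are bounded and centered, and each depends on one interval only. Sum them separately over even and odd $j$. In each of the two sums, \eqref{eq:beta} allows us to make the terms independent, at the cost $C_N\beta(\ell/\tau)$ in the $p$-th moment. For independent centered variables in a Hilbert space, $\|\sum Y_j\|_p^2\le C\sum\|Y_j\|_p^2$ by the Marcinkiewicz--Zygmund inequality. Finally, $\sum_j\|S_j\|^2\|\bar\zeta_j\|^2\le CN^{-1}\log N$. Altogether,
\[
\kappa_p(N\ell)\le\Big[C\sqrt{\tfrac{\log N}N}+C_N\big(\kappa_p(\ell)+\theta^\nu\big)\Big]\kappa_p(\ell)+C_N\beta(\theta\ell/\tau)^{1/p},
\]
where the first constant does not depend on $N$.

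\emph{Step 3: iteration.}
Let $0<\vartheta<p/2$. By Step 1 we can choose $N$, then $\theta$, then $L_0$, so that the bracket is at most $\frac12N^{-\vartheta/p}$ for $\ell\ge L_0\tau$. For such $\ell$,
\[
\kappa_p(N\ell)^p\le N^{-\vartheta}\kappa_p(\ell)^p+C\beta(\theta\ell/\tau).
\]
Iterating, we get for all $L>0$
\[
\kappa_p(L\tau)^p\le C(1+L)^{-\vartheta}+C\sum_{i\ge1}N^{-\vartheta i}\beta(\theta LN^{-i}).
\]
Since $\beta$ is monotone and integrable, $\beta(r)\le C\min(1,1/r)$. So for $p=2$ the right-hand side is at most $CL^{-\vartheta}$. For $p=3$ take $\vartheta=5/4$. Then the right-hand side is bounded and nonincreasing, and it is integrable because $\sum_iN^{-5i/4}N^i<\infty$.

The same argument applies to $B_I^*$. It also applies to $\ell^{-1}\int_I\Xi$, for which only the splitting into even and odd intervals is needed, since $\Xi(s)$ is a bounded function of $a(\cdot,s)$. Let $\varphi$ be the sum of $\beta$ and the three bounds obtained.
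\end{proof}

\section{Limit behaviour of the fluctuations for $\al>2$}\label{s:lim}

Fix $t\ge2\tau$ and $f,h\in H$ of norm at most $1$. Let $u(r)=U(r,0)f$ and $v(r)=U(t,r)^*h$, and put $\bar u=\mE u$, $\bar v=\mE v$. For $I\subset[0,t]$ let
\[
e_I^2=\mE\int_I\|Du\|^2,\qquad(e_I^*)^2=\mE\int_I\|Dv\|^2 .
\]
With a sufficiently small $c>0$, set $K(t)=|k|^2e^{-c|k|^2t}+\tau^{-1}e^{-ct/\eps^2}$.

\subsection{The mean energy on short intervals}

\begin{lemma}\label{l:loc}
Let $|I|\ge\tau$. If $I\subset[t/2,t]$, then $e_I^2\le C|I|K(t)$. If $I\subset[0,t/2]$, then $(e_I^*)^2\le C|I|K(t)$.
\end{lemma}
\begin{proof}
By duality it is enough to prove the first claim. Let $g=\langle u\rangle$. Then $\|Du\|^2=|k|^2|g|^2+\|Du^\perp\|^2$, and the first term is handled by \eqref{eq:energy}. The function $u^\perp$ solves the projected equation with $F_1=-igak$.

Take a cutoff $\zeta$ supported in $[t/8,2t]$, equal to $1$ on $[t/4,t]$, with $|\zeta'|\le C/t$. Expand $\zeta g=\sum_jg_je^{i\pi jr/t}$ on $[0,2t]$. Since $|g'|\le C|k|\|Du\|$, \eqref{eq:energy} gives for every realization
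\[
\sum_j(1+j^2)|g_j|^2\le C\sup_{r\ge t/8}|g|^2+Ct\int_{t/8}^\infty|g'|^2\le Ce^{-c|k|^2t}.
\]
Let $\psi_j$ be the bounded solution of the projected equation with $F_1=-ie^{i\pi jr/t}ak$. By uniqueness, $e^{-i\pi jr/t}\psi_j(r)$ is stationary. Hence \eqref{eq:bdd} implies $\mE\int_I\|D\psi_j\|^2\le C|I||k|^2$ for intervals of any length. By the Cauchy--Schwarz inequality,
\[
\mE\int_I\Big\|\sum_jg_jD\psi_j\Big\|^2\le Ce^{-c|k|^2t}\sum_j\frac{\mE\int_I\|D\psi_j\|^2}{1+j^2}\le C|I||k|^2e^{-c|k|^2t}.
\]
The difference $u^\perp-\sum_jg_j\psi_j$ is bounded in $H$ and solves the homogeneous projected equation on $[t/4,t]$. By \eqref{eq:proj}, its energy on $[t/2,t]$ is at most $Ce^{-ct/\eps^2}\le C|I|\tau^{-1}e^{-ct/\eps^2}$.
\end{proof}

\subsection{Dyadic decomposition}
Let $\cP_j$ be the partition of $[0,t]$ into intervals of length $\ell_j=2^{-j}t$. For $I=[r_1,r_2]$ define
\[
G_I=\big(U_I\bar u(r_1),\bar v(r_2)\big),\qquad R_I=\wt G_I-T_I,
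\]
where either $T_I=0$ for all $I$, or $T_I=-e^{-\omega t}\int_Ik\cdot\Xi k$ for all $I$. The variable $R_I$ is centered and depends only on the coefficients on $I$. Moreover $G_{[0,t]}=(u(t),h)$.

\begin{proposition}\label{p:dyadic}
If $n\ge1$ and $\ell_n\ge\tau$, then
\begin{equation}\label{eq:dy}
\mE|R_{[0,t]}|^2\le3\sum_{I\in\cP_n}\mE|R_I|^2+C\tau K(t)\int_{\ell_n/2\tau}^\infty\varphi+C\varphi(t/2\tau).
\end{equation}
In particular,
\begin{equation}\label{eq:var}
\mE|R_{[0,t]}|^2\le C\big(\tau K(t)+\varphi(t/2\tau)\big).
\end{equation}
\end{proposition}
\begin{proof}
Put $w_I=e_Ie_I^*+e^{-\omega t}|k|^2|I|$. This weight increases with $I$, and $w_{[0,t]}\le C$. Lemma~\ref{l:loc} and \eqref{eq:energy} give
\begin{equation}\label{eq:w}
\sum_{I\in\cP_j}w_I^2\le C\ell_jK(t)\qquad(1\le j\le n).
\end{equation}
Let $I=[r_1,r_2]$ have length $\ell$. By \eqref{eq:trace},
\[
|\bar u(r_1)|_\ell\le\|m_\ell u(r_1)\|_2\le Ce_I,\qquad|\bar v(r_2)|_\ell\le Ce_I^* .
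\]
Since $\wt G_I=(\wt B_Im_\ell\bar u(r_1),m_\ell\bar v(r_2))$, we deduce from \eqref{eq:B} and \eqref{eq:phi} that
\begin{equation}\label{eq:R}
\|R_I\|_\infty\le Cw_I,\qquad\|R_I\|_3\le C\varphi(\ell/\tau)^{1/3}w_I .
\end{equation}

Now let $I\in\cP_j$, $j<n$, have halves $I_1=[r_1,r_2]$ and $I_2=[r_2,r_3]$. Put
\[
\rho=U_{I_1}\bar u(r_1)-\bar u(r_2),\qquad\rho^*=U_{I_2}^*\bar v(r_3)-\bar v(r_2).
\]
Expanding $G_I=(\bar u(r_2)+\rho,\bar v(r_2)+\rho^*)$, we obtain the basic identity
\[
R_I=R_{I_1}+R_{I_2}+\wt Q_I,\qquad Q_I=(\rho,\rho^*).
\]
With $m=m_{\ell_{j+1}}$ we have
\[
\rho=m\wt B_{I_1}m\bar u(r_1)-m\,\mE\big[\wt B_{I_1}mu(r_1)\big].
\]
Write $\varphi_j=\varphi(\ell_{j+1}/\tau)$. Apply \eqref{eq:phi} to the first term. For the second, take the scalar product with a unit vector and apply \eqref{eq:phi} to $\wt B^*_{I_1}$. This gives $\|\rho\|_3\le C\varphi_j^{1/3}e_I$, and in the same way $\|\rho^*\|_3\le C\varphi_j^{1/3}e_I^*$. Hence
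\begin{equation}\label{eq:Q}
\|\wt Q_I\|_{3/2}\le C\varphi_j^{2/3}w_I .
\end{equation}

Write $I\sim J$ if two intervals of $\cP_j$ coincide or have a common endpoint, and let
\[
V_j=\sum_{I,J\in\cP_j,\ I\sim J}\mE\big[R_I\overline{R_J}\big].
\]
Then $V_0=\mE|R_{[0,t]}|^2$ and $|V_n|\le3\sum_{I\in\cP_n}\mE|R_I|^2$. The difference $V_j-V_{j+1}$ consists, for each pair $I\sim J$ in $\cP_j$, of terms of two kinds.
\begin{itemize}
\item The terms $\mE[\wt Q_I\overline{R_J}]$ and $\mE[(R_{I_1}+R_{I_2})\overline{\wt Q_J}]$. By \eqref{eq:R}, \eqref{eq:Q} and H\"older's inequality they are at most $C\varphi_jw_Iw_J$.
\item The covariances of $R_{I'}$ and $R_{J'}$, where $I'$ and $J'$ are halves of $I$ and $J$ at distance at least $\ell_{j+1}$. By \eqref{eq:beta} and \eqref{eq:R} they are at most $C\beta(\ell_{j+1}/\tau)w_Iw_J\le C\varphi_jw_Iw_J$.
\end{itemize}
Thus $|V_j-V_{j+1}|\le C\varphi_j\sum_{I\in\cP_j}w_I^2$. For $j=0$ this is the last term of \eqref{eq:dy}. For the other $j$ we use \eqref{eq:w} and the monotonicity of $\varphi$, which gives $\sum_{j<n}\ell_j\varphi_j\le4\tau\int_{\ell_n/2\tau}^\infty\varphi$. This proves \eqref{eq:dy}. To get \eqref{eq:var}, choose $\ell_n\in[\tau,2\tau)$ and use \eqref{eq:w} and \eqref{eq:R}.
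\end{proof}

\subsection{Identification of the limit}

\begin{proposition}\label{p:ident}
Let $k\ne0$ and $t>0$ be fixed, and let $g(t)=\langle U(t,0)1\rangle$. Then
\[
\mE\big|\tau^{-1/2}\wt g(t)+e^{-\omega t}\,k\cdot W^\eps_tk\big|^2\to0 .
\]
\end{proposition}
\begin{proof}
Here constants may depend on $k$ and $t$. Take $f=h=1$ and the second choice of $T_I$; the claim is that $\mE|R_{[0,t]}|^2=o(\tau)$. Fix $L\ge1$ and choose $n$ with $\ell=\ell_n\in[L\tau,2L\tau)$. The quantity $K(t)$ stays bounded, and $\varphi(t/2\tau)=o(\tau)$ because $\varphi$ is monotone and integrable. So, by \eqref{eq:dy}, it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{I\in\cP_n}\mE|R_I|^2=o(\tau)
\end{equation}
and then to let $L\to\infty$. Put $p=1+i\eps k\cdot\chi_0$ and $p^*=1+i\eps k\cdot\chi_0^*$. Then $Dp=i(\Id+\nabla\chi_0)k+O(\eps)$ in $H$, and similarly for $p^*$.

\emph{Step 1.} By \eqref{eq:psi} and Lemma~\ref{l:chi}, both $D(1+\psi)-Dp$ and $\varrho-k\cdot X_0k$ tend to zero in mean square. By the ergodic theorem, $\int_0^r\varrho\to\omega r$ in probability. Together with \eqref{eq:re} and \eqref{eq:g}, this yields
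\begin{equation}\label{eq:corr}
\mE\int_0^t\|D(u-e^{-\omega r}p)\|^2\,dr\to0 .
\end{equation}

\emph{Step 2.} For $I=[r_1,r_2]\in\cP_n$ let $y(r)=U(r,r_1)p-p$ and $d_I=\int_I\|Dy\|^2$. The function $y$ starts from zero and has source $-D^*F$, where $F=aDp$. Let $F'$ be the part of the Fourier series of $F$ of degree at most $M$. Then $\|D^*F'\|\le CM/\eps$, and the energy estimate gives
\[
d_I\le C\int_I\|F-F'\|^2+C\ell^2M^2\eps^{-2}.
\]
Here $\ell/\eps^2\le2L\mu\to0$. Also, $F$ differs by $O(\eps)$ from $ia(\Id+\nabla\chi_0)k$, whose law does not depend on $\eps$. Letting first $\eps\to0$ and then $M\to\infty$, we get $\mE d_I=o(\ell)$. Hence $\sum_I\mE d_I\to0$.

Put $p_I=e^{-\omega r_1}p$ and $p_I^*=e^{-\omega(t-r_2)}p^*$. We have $U(r,r_1)(u(r_1)-p_I)=u(r)-p_I-e^{-\omega r_1}y(r)$. So \eqref{eq:trace} and \eqref{eq:corr}, and their duals, give
\begin{equation}\label{eq:close}
\sum_{I\in\cP_n}\big(|\bar u(r_1)-p_I|_\ell^2+|\bar v(r_2)-p_I^*|^2_\ell\big)\to0 .
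\end{equation}

\emph{Step 3.} Up to a constant, $G_I=((U_I-1)\bar u(r_1),\bar v(r_2))$. We replace $\bar u(r_1)$ and $\bar v(r_2)$ by $p_I$ and $p_I^*$. The norms $|p_I|_\ell$ and $|p_I^*|_\ell$ are at most $C\sqrt\ell$. By Lemma~\ref{l:loc}, so is one of $|\bar u(r_1)|_\ell$ and $|\bar v(r_2)|_\ell$. By \eqref{eq:B}, the error is therefore at most
\[
C\sqrt\ell\,\big(|\bar u(r_1)-p_I|_\ell+|\bar v(r_2)-p_I^*|_\ell\big).
\]
By \eqref{eq:close}, the squares of these errors add up to $o(\tau)$. Finally, by \eqref{eq:Xi},
\begin{align*}
((U_I-1)p_I,p_I^*)&=-e^{-\omega(t-\ell)}\int_I\big(aD(p+y),Dp^*\big)\\
&=T_I+{\rm const}+O\big(\sqrt{\ell d_I}+\eps\ell+\ell^2\big).
\end{align*}
The mean squares of the last errors also add up to $o(\tau)$. As $R_I$ is centered, the constants play no role, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:A} for $\al>2$}\label{ss:concl}
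We may assume $\sigma\le1$. Choose $\vartheta<1$ with $\tau^\vartheta\eps^{\sigma/2}=o(\tau)$, and let $\Pi$ now be the Fourier cutoff to $|k|\le\eps^{-1/4}$. By \eqref{eq:B} and Proposition~\ref{p:conc}, for all $f\in H$,
\begin{equation}\label{eq:crude}
\|\wt U(t,0)f\|_2^2\le C(\tau/t)^\vartheta|f|_t^2,\qquad\|\langle\wt U(t,0)f\rangle\|_2^2\le C(\tau/t)^\vartheta\,t|k|^2\|f\|^2 .
\end{equation}
The first bound gives $\mE\|(1-\Pi)\wt u^\eps\|_V^2\le C\eps^{\sigma/2}\tau^\vartheta\|\imath\|_{L^2}^2$. The second shows that the times $t\le\eps$ contribute at most $C\eps^{1/2}\tau^\vartheta\|\imath\|_{L^2}^2$ to $\mE\|\Pi\wt u^\eps\|^2_{L^2(Q_T)}$. Both quantities are $o(\tau)$.

For $t\ge\eps$ we use \eqref{eq:var}. Its right-hand side, divided by $\tau$, is the sum of $C|k|^2e^{-c|k|^2t}$ and of a function of $t$ whose integral over $(\eps,\infty)$ tends to zero, because $\eps/\tau\to\infty$. Taking $T_I=0$ and $h=1$, we obtain
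\begin{equation}\label{eq:unif}
\int_0^T\|\langle\wt U(t,0)f\rangle\|_2^2\,dt\le C\tau\|f\|^2\qquad(|k|\le\eps^{-1/4}).
\end{equation}
This proves the first part of \eqref{eq:A}.

Now write $\imath_k=\hat\imath(k)+\imath_k^\perp$. Since $\int_\cB\|\imath_k^\perp\|^2dk\to0$, the second summand is negligible by \eqref{eq:unif}. To the first we apply Proposition~\ref{p:ident} and dominated convergence, the majorant being given by \eqref{eq:var}. The part of $W^\eps:\nabla^2u^0$ with $t\le\eps$ or $|k|>\eps^{-1/4}$ tends to zero by the estimate in the proof of Lemma~\ref{l:W}. Thus
\begin{equation}\label{eq:low}
\mE\|\Pi q^\eps-W^\eps:\nabla^2u^0\|^2_{L^2(Q_T)}\to0 .
\end{equation}
This proves the second part of \eqref{eq:A}, and Lemma~\ref{l:W} gives the convergence in law.

It remains to prove (ii), and we may assume $\sigma'=\sigma$. By density it suffices to show that $\|\int_{Q_T}q^\eps\phi\|_2\le C\|\phi\|_{L^2(Q_T)}$. For $t\le\eps$, the first bound in \eqref{eq:crude} and $m_t^2\le(tD^*D)^\sigma$ give
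\[
\mE\int_0^\eps\|\wt u^\eps\|^2_{L^2}\,dt\le C\tau^\vartheta\eps^\sigma\|\imath\|^2_{H^\sigma}=o(\tau).
\]
For $t\ge\eps$, apply \eqref{eq:var} with $f$ and $h$ proportional to $\imath_k$ and $\phi_k(t)$. Then integrate in $t$ and $k$, using the Minkowski and Cauchy--Schwarz inequalities. \qed

\section{The deterministic terms and the role of the initial condition}\label{s:det}

\subsection{Proof of Theorem~\ref{thm:B}}
Under {\bf (S)} the frequencies of $\imath$ above $\eps^{-1/4}$ are smaller than any power of $\eps$. So we take $|k|\le\eps^{-1/4}$ and $t\le T$, and put $u=U(\cdot,0)1$, $g=\langle u\rangle$. Let
\[
\cA=D^*\bar aD,\qquad u^\av=e^{-t\cA}1,\qquad g^\av=\langle u^\av\rangle .
\]
Unless another norm is specified, $O(\cdot)$ denotes a deterministic bound in every $H^N(\bT^d)$. Its constant may grow polynomially in $|k|$.

\emph{Step 1: regularity.}
Differentiate the projected equation in $z$ and apply \eqref{eq:proj} to the derivatives. This shows that its evolution operator has norm at most $C_Ne^{-c(t-r)/\eps^2}$ in $H^N$. A right-hand side $O(M)$ therefore produces a solution $O(\eps^2M)$. In the notation of Lemma~\ref{l:exp} and its proof, we find successively
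\[
\chi_\mu=O(1),\quad\psi,\,u^\perp=O(\eps),\quad g'=O(1),\quad\psi-\psi^1=O(\eps^2),\quad R=O(\eps e^{-ct/\eps^2}+\eps^3).
\]
By the equations, applying $\eps^2\partial_t$ to $\chi_\mu$, $\psi-\psi^1$ or $R$ preserves these bounds. Put $\Gamma=i(\Id+\nabla\chi_\mu)k$ and $\Gamma_0=i(\Id+\nabla\chi_0)k$. Then
\begin{equation}\label{eq:Du}
Du=g\Gamma+F,\qquad F,\ \eps^2\partial_tF=O(\eps+e^{-ct/\eps^2}),
\end{equation}
and $F$ is adapted. The same argument for $\bar a$ and $\bar a^T$, combined with $g'=-(aDu,ik)$, gives
\begin{equation}\label{eq:av}
g^\av=e^{-\omega t}+O(\eps),\qquad De^{-t\cA^*}1=ie^{-\omega t}(\Id+\nabla\chi_0^*)k+O(\eps+e^{-ct/\eps^2}).
\end{equation}

\emph{Step 2: two consequences of mixing.}
Let $Y$ be adapted and Lipschitz in time. Writing $Y(t)=Y(0)+\int_0^tY'$ and using \eqref{eq:beta}, we get
\begin{equation}\label{eq:bias}
\|\mE[\wt aY(t)]\|\le C\beta(t/\tau)\|Y(0)\|_\infty+C\int_0^t\beta\Big(\frac{t-r}\tau\Big)\|Y'(r)\|_\infty\,dr .
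\end{equation}
Next, let $Y$ and $\eps^2\partial_tY$ be $O(M_1+M_2e^{-ct/\eps^2})$. Let $\mathcal D$ be $\dv_z$ or the scalar product with $k$, and let $w$ solve $\partial_tw+P\cA w=\eps^{-2}P\mathcal D(\wt aY)$, $w(0)=0$. We claim that, with a smaller $c$,
\begin{equation}\label{eq:avg}
w(t)=O\big(\sqrt\mu\,(M_1+M_2e^{-ct/\eps^2})\big)\quad\text{in }L^2(\Omega;H^N).
\end{equation}
Indeed, by \eqref{eq:beta} the integral $S(r)=\int_r^t\wt a$ has norm at most $C\sqrt{\tau(t-r)}$ in $L^2(\Omega;H^N)$. In Duhamel's formula write $\wt a=-S'$ and integrate by parts. The derivative in $r$ falls on $Y$ or on the semigroup and costs a factor $\eps^{-2}$. The claim follows from
\[
\eps^{-2}\sqrt{\tau t}\,e^{-ct/\eps^2}\le C\sqrt\mu\,e^{-ct/2\eps^2},\qquad\eps^{-4}\int_0^\infty\sqrt{\tau r}\,e^{-cr/\eps^2}dr=C\sqrt\mu .
\]

The difference $\chi_\mu-\chi_0$ solves the equation for $w$ with $k=0$, $\mathcal D=\dv_z$ and $Y=\Id+\nabla\chi_\mu$. Letting $t\to\infty$ in \eqref{eq:avg} and \eqref{eq:bias}, we obtain by stationarity
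\begin{equation}\label{eq:chimu}
\|\chi_\mu-\chi_0\|_{L^2(\Omega;H^N)}\le C\sqrt\mu,\qquad\|\mE[\wt a\nabla\chi_\mu]\|\le C\mu .
\end{equation}
Since $\mE[a(\Id+\nabla\chi_\mu)]$ and $\bar a^T(\Id+\nabla\chi_0^*)$ are divergence free,
\[
\Delta:=k\cdot(a_\mu-\aeff)k=\big(\mE[\wt a\Gamma],\,i(\Id+\nabla\chi_0^*)k\big),\qquad|\Delta|\le C\mu\omega .
\]

\emph{Step 3: the mean of $g$.}
By Duhamel's formula,
\[
g(t)-g^\av(t)=-\int_0^t\big(\wt aDu(r),De^{-(t-r)\cA^*}1\big)\,dr .
\]
By \eqref{eq:Du},
\[
\mE[\wt aDu]=\mE g\;\mE[\wt a\Gamma]+\mE[\wt a\,g\Gamma_0]+\mE[\wt g\,\wt a(\Gamma-\Gamma_0)]+\mE[\wt aF].
\]
We estimate the last three terms in $L^1(0,T;H)$. By \eqref{eq:bias}, the second term is $O(\tau)$ and the fourth is $O(\tau/\eps)$. By \eqref{eq:unif} and \eqref{eq:chimu}, the third is $O(\sqrt{\tau\mu})$. Note that $\tau/\eps=\sqrt{\tau\mu}=\eps\mu$. Using \eqref{eq:av} and $\|\mE[\wt a\Gamma]\|=O(\mu)$, we arrive at
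\[
\mE g(t)=g^\av(t)-\Delta\int_0^te^{-\omega(t-r)}\mE g(r)\,dr+O(\eps\mu).
\]
By \eqref{eq:av}, the function $g^\av+e^{-(\omega+\Delta)t}-e^{-\omega t}$ satisfies the same relation. The kernel has $L^1$ norm at most $C\mu<1/2$. Therefore
\begin{equation}\label{eq:Eg}
\mE g=g^\av+e^{-(\omega+\Delta)t}-e^{-\omega t}+O(\eps\mu).
\end{equation}
In particular, by \eqref{eq:unif}, $g-g^\av=O(\mu+\sqrt\tau)$ in $L^2(\Omega\times(0,T))$.

\emph{Step 4: the oscillating part.}
Let $\Theta=i\eps k\cdot(\chi_\mu-\chi_0)$. It is $O(\eps)$, and it is $O(\sqrt\tau)$ in $L^2(\Omega;H^N)$ by \eqref{eq:chimu}. With $\cA_0=-\eps^{-2}\dv\bar a\nabla$, it solves $\partial_t\Theta+\cA_0\Theta=\eps^{-1}\dv(\wt a\Gamma)$. Hence $w=(u-u^\av)^\perp-g\Theta$ satisfies $w(0)=-\Theta(0)$ and
\[
\partial_tw+P\cA w=P\big[(g^\av-g)\cA1-g'\Theta-g(\cA-\cA_0)\Theta+ig\,k\cdot\wt a\Gamma-D^*(\wt aF)\big].
\]
We estimate $w$ in $L^2(\Omega\times(0,T);H)$. The first three terms on the right are $O(\eps^{-1}(\mu+\sqrt\tau))$ in this space, so they contribute $O(\eps\mu+\eps\sqrt\tau)$. The initial value contributes $O(\eps\sqrt\tau)$. The last two terms contribute $O(\eps^2\sqrt\mu)=O(\eps\sqrt\tau)$, by \eqref{eq:avg} with $Y=\eps^2g\Gamma$, $\eps F$ and $\eps^2F$. Also $(g-e^{-\omega t})\Theta=O(\eps\mu+\eps\sqrt\tau)$, by \eqref{eq:av} and Step 3. With \eqref{eq:Eg} we conclude that, in the same space,
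\[
u-u^\av-\big(e^{-(\omega+\Delta)t}-e^{-\omega t}\big)-e^{-\omega t}\Theta=\wt g+O(\eps\mu+\eps\sqrt\tau).
\]

Multiply by $\hat\imath(k)$ and return to the variable $x$. The left-hand side becomes the expression in braces in Theorem~\ref{thm:B}. Since $\eps\mu=\sqrt{\tau\mu}=o(\sqrt\tau)$, the first assertion follows from \eqref{eq:low} and Lemma~\ref{l:W}. The normalized corrector is bounded in $L^2(\Omega\times Q_T)$, and up to a negligible part its spectrum lies outside $\cB$. This gives the second assertion. \qed

\begin{remark}[The random corrector is needed]\label{r:strong}
In the setting of Theorem~\ref{thm:B} let $\imath\ne0$. Suppose that for some $e\in\R^d$ and some smooth periodic $\phi$ the process $\Xi_\phi=\langle\wt a(e+\nabla\chi_0e)\cdot\nabla\phi\rangle$ has positive asymptotic variance. Let $y=(\chi_\mu-\chi_0)\cdot e$. In the variable $s$, \eqref{eq:cell} gives
\[
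\mu^{-1}\partial_s\langle y\phi\rangle=\langle y\dv(a^T\nabla\phi)\rangle-\Xi_\phi .
\]
Integrating over $(0,1/\mu)$ and using the central limit theorem, we get $C\mE\|y\|\ge\mE|\mu\int_0^{1/\mu}\Xi_\phi|\ge c\sqrt\mu$. The matrix $\int|\hat u^0|^2k\otimes k\,dk$ is positive definite. So the $L^2(Q_T)$ norm of the normalized corrector is, up to $o(1)$, at least $c\mu^{-1/2}\int_0^T\|y(t/\tau)\|\,dt$. This variable is bounded in $L^2(\Omega)$ and its mean is bounded below, so it does not tend to zero in probability. As the spectrum of the corrector goes to infinity, the family obtained by omitting it is not tight in $L^2(Q_T)$. The same reasoning applies to $q^\eps$, with $\wt y$ in place of $y$.
\end{remark}

\subsection{Expansion of the effective matrix}

\begin{lemma}\label{l:amu}
Assume {\bf (A)} and {\bf (D)}, and let $\al\ne2$. For every $J$,
\[
a_\mu=\aeff+\sum_{j=1}^J\eps^{j\delta}a^{j,\rm eff}+O(\eps^{(J+1)\delta}).
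\]
\end{lemma}
\begin{proof}
Let $\phi=\sum_{j\le J+1}\eps^{j\delta}\phi^j$, evaluated at $y=\xi_s$. The corrector $\chi_\mu$ is bounded, adapted and absolutely continuous in $s$. Apply It\^o's formula to the stationary process $\langle\phi\otimes\chi_\mu\rangle$ and take expectations:
\[
\mu^{-1}\mE\langle\cL\phi\otimes\chi_\mu\rangle=\mE\langle(\nabla\phi)^Ta(\Id+\nabla\chi_\mu)\rangle .
\]
Adding this to the definition of $a_\mu$ and integrating by parts in $z$, we obtain
\[
a_\mu=\mE\langle(\Id+\nabla\phi)^Ta\rangle-\mE\langle\mathcal R\otimes\chi_\mu\rangle,\qquad\mathcal R=\dv\big(a^T(\Id+\nabla\phi)\big)+\mu^{-1}\cL\phi .
\]
By the definition of the $\phi^j$, we have $\mathcal R=\eps^{(J+2)\delta}\cL\phi^{J+1}$ if $\al<2$, and $\mathcal R=\eps^{(J+1)\delta}\dv(a^T\nabla\phi^{J+1})$ if $\al>2$. Moreover $\mE\langle(\Id+\nabla\phi^0)^Ta\rangle=\aeff$, and $\|\chi_\mu\|\le C$ by \eqref{eq:chi}.
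\end{proof}

\subsection{The initial layer. Proof of Theorem~\ref{thm:C}}\label{ss:layer}
Insert Lemma~\ref{l:amu} into $e^{-tk\cdot a_\mu k}$ and expand in powers of $\eps^\delta$. The coefficients, multiplied by $\hat\imath$, are the Fourier transforms of the solutions of \eqref{eq:uj}. The functions $(t|k|^2)^je^{-ct|k|^2}$ are bounded, so
\begin{equation}\label{eq:u0mu}
\Big\|u^{0,\mu}-\sum_{j=0}^{J_0}\eps^{j\delta}u^j\Big\|_{L^2(Q_T)}\le C\eps^{(J_0+1)\delta}\|\imath\|_{L^2}=o(\eps^{\al/2}).
\end{equation}
For $\al<2$ we have $J_1=0$, and the theorem follows from Theorem~\ref{thm:A}(i).

Let $\al>2$. In view of Theorem~\ref{thm:B} and \eqref{eq:u0mu}, it remains to expand $u^{\eps,\av}$. We may again assume $|k|\le\eps^{-1/4}$. Decompose the constant $1$ into its spectral projection $\mathsf n(\eps k)\Phi_{\eps k}$ and the complement, which equals $-i\eps k\cdot\chi_0+O(\eps^2|k|^2)$. The spectral gap at $\eta=0$ persists for small $\eta$, so
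\[
e^{-t\cA}1=\mathsf n(\eps k)e^{-t\mathsf e(\eps k)/\eps^2}\Phi_{\eps k}+Y(t),\qquad\|Y(t)\|\le C\eps|k|e^{-ct/\eps^2}.
\]
By \eqref{eq:vj} and Taylor's formula, the first term yields $u^0$ and the last sum in Theorem~\ref{thm:C}. The error is $O(\eps^{J_1+1})=o(\eps^{\al/2})$ in $L^2(Q_T)$.

The term $Y$ is the initial layer. Its leading part is $-i\eps k\cdot e^{-t\cA_0}\chi_0$. It contributes $O(\eps^2)$ in $L^2(Q_T)$, and it is exponentially small for $t\ge t_0>0$. After division by $\eps^{\al/2}$ it therefore tends to zero strongly if $\al<4$, weakly if $\al=4$, and strongly on $\R^d\times(t_0,T)$ for every $\al$. This completes the proof. \qed

\end{document}
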